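\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\G{\mathsf{G}}
\def\H{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\title{Sieber-Richter pairs on factors of the hyperbolic plane:
a proof without shadowing or closing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pairs of periodic orbits with nearly equal actions are central to the
semi-classical theory of spectral fluctuations. For the geodesic flow on a
factor of the hyperbolic plane, Huynh and Kunze proved that a periodic orbit
with a small-angle self-crossing has a nearby partner orbit, and they determined
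the action difference up to an exponentially small error. We give a short,
self-contained proof of their theorem, under the same hypotheses and with
smaller constants. The partner is written down explicitly by means of one
identity between $2\times 2$ matrices, which describes a hyperbolic pentagon
with four right angles.
\end{abstract}

\section{Introduction}

Trace formulae express the spectral form factor of a chaotic quantum system as a
double sum over classical periodic orbits. Beyond the diagonal terms treated by
Berry \cite{berry}, the relevant contributions are expected to come from
distinct orbits whose actions almost agree. Sieber and Richter \cite{SR} found
the first family of such pairs. If a periodic orbit crosses itself in nearly
opposite directions, then it consists of two loops, and there should be a second
periodic orbit, its {\em partner}, which follows one loop forward and the other
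one backward.

For the geodesic flow on a factor $\Gamma\backslash\H^2$, where action is
proportional to length, Braun et al.~\cite{braun} described the partner by
inverting one part of a word in $\Gamma$. They computed the length difference
from trace identities and also interpreted it in hyperbolic geometry. Huynh and
Kunze \cite[Theorem 3.11]{HK} then proved a quantitative theorem. If the period
is $T\ge 1$, the loops have lengths $T_1$ and $T_2$, and the crossing angle is
$\pi-\phi$ with $0<\phi<\frac13$, then there is a partner of period $T'<T$ which
stays $9\sin(\phi/2)$-close in phase space, and
\[ \Big|\frac{T'-T}{2}-\ln\Big(1-(1+e^{-T_1})(1+e^{-T_2})\sin^2(\phi/2)\Big)\Big|
   \le 12\sin^2(\phi/2)\,e^{-T}. \]
Their proof joins the loops by a shadowing lemma, computes the return of the
shadowing orbit to a Poincar\'e section, and applies a quantitative Anosov
closing lemma established for this purpose. The shortest earlier proof known to
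us is due to Huynh \cite{H}, who obtains the constants $6$ and $2$ (with a
slightly different logarithmic term), but takes over both lemmas from \cite{HK}.
Egidi and Knieper \cite{EK} construct partners in variable negative curvature,
again through a closing lemma; in that generality they bound the size of $T-T'$.

Here we use no auxiliary orbit. We go to the midpoint of one loop and step
sideways by an explicit distance, which puts us exactly on the partner. After
half a period the partner passes the midpoint of the other loop in the same
manner; see Figure \ref{fig}. This is the content of one matrix identity, and
the same identity with the loops interchanged closes the orbit. Both estimates
are then read off from exact formulae.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw[thick] (0,0.7) .. controls (2,0.7) and (3.6,1.0) .. (5,1.6)
                     .. controls (6.2,1.15) and (7.5,0.9) .. (9,0.9);
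\draw[thick,dashed] (0,0) -- (9,0);
\draw (0,0) -- (0,0.7) (9,0) -- (9,0.9);
\node[left] at (0,0.35) {$|r_1|$};  \node[right] at (9,0.45) {$|r_2|$};
\node[below] at (0,0) {$w_1$};      \node[below] at (9,0) {$w_2$};
\node[below] at (4.5,0) {$T'/2$};
\node at (2.2,1.25) {$T_1/2$};      \node at (7.4,1.4) {$T_2/2$};
\node[above] at (5,1.6) {crossing}; \node at (5,1.1) {$\pi-\phi$};
\end{tikzpicture}
\end{center}
\caption{Two half-loops and half of the partner (dashed), lifted to $\H^2$}
\label{fig}
\end{figure}

The trigonometry behind this is classical; see \cite[Chapter 7]{beardon} and
\cite[Chapter 2]{buser} for pentagons with four right angles. Equations
(\ref{dg1}) and (\ref{dg2}) below are of Delambre-Gauss type, and the method of
getting such equations from the entries of a matrix identity can be found in
\cite{TWZ}. Midpoints are also the usual means of locating the axis of a product
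of two translations with crossing axes; see \cite{beardon,CK}. The exact length
formula (\ref{length}) is already in \cite[Remark 3.12(a)]{HK}. Our contribution
is the observation that the pentagon identity yields the whole theorem,
including existence and closeness in phase space. None of the results just
mentioned is used in the proof.

Section \ref{prel} fixes the notation and proves the pentagon identity. Section
\ref{srp} applies it to self-crossings; the main result is theorem \ref{main}.
The separate results of \cite{HK} on uniqueness and pseudo-orbits are not
discussed.

\section{Preliminaries}\label{prel}

The only facts taken from the literature are the standard descriptions of the
geodesic flow and of the Sasaki metric; see \cite[Chapter 9]{EW} and
\cite{pater}.

\subsection{The geodesic flow on $\Gamma\backslash\H^2$}

Let $E$ be the $2\times2$ unit matrix,
$H=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and
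$S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that
$H^2=S^2=E$ and $SH=-HS$. We need three one-parameter subgroups of $\SL(2,\R)$:
\begin{gather*}
   A_t=\cosh(t/2)E+\sinh(t/2)H,\qquad K_r=\cosh(r/2)E+\sinh(r/2)S,\\
   D_\psi=\cos(\psi/2)E+\sin(\psi/2)HS.
\end{gather*}
Their images in $\G=\PSL(2,\R)$ are written $a_t$, $k_r$, $d_\psi$. Since $H$
and $S$ anticommute,
\begin{equation}\label{comm}
   SA_t=A_{-t}S,\qquad K_{-r}H=HK_r,\qquad d_\pi a_t=a_{-t}d_\pi.
\end{equation}

The group $\G$ acts on the upper half plane $\H^2$ by M\"obius transformations,
and $g\in\G$ is identified with the unit tangent vector $(g(i),g'(i)i)$. For a
Fuchsian group $\Gamma$ this identifies $T^1(\Gamma\backslash\H^2)$ with
$X=\Gamma\backslash\G$, and the geodesic flow becomes $\varphi_t(x)=xa_t$. The
transformation $d_\psi$ fixes $i$ and has derivative $e^{i\psi}$ there. By the
chain rule, $xd_\psi$ is therefore the vector $x$ rotated about its base point
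through the angle $\psi$. In particular $x'=xd_\pi$ is the reversed vector.

\subsection{Distance on $\PSL(2,\R)$}

Let $d_\G$ be the distance of the Sasaki metric, that is, of the left-invariant
Riemannian metric for which $\frac12H$, $\frac12S$, $\frac12HS$ are orthonormal.
Put $d_X(\Gamma g,\Gamma h)=\inf_{\gamma\in\Gamma}d_\G(g,\gamma h)$. The distance
in \cite{HK} is normalized to be $1/\sqrt2$ times this one, so our upper bounds
hold for it as well.

\begin{lemma}\label{dist}
For $x\in X$ and $r,t\in\R$ we have
\[ d_X(xa_t,x)\le|t|\quad\mbox{and}\quad
   d_X(xk_ra_t,xa_t)\le|r|\sqrt{\cosh 2t}. \]
\end{lemma}
\noindent
{\bf Proof\,:} The curve $t\mapsto a_t$ has unit speed. The velocity of
$r\mapsto k_ra_t$, left-translated to the identity, is
$\frac12A_{-t}SA_t=\frac12A_{-2t}S=(\cosh t)\frac12S-(\sinh t)\frac12HS$.
Its norm is $\sqrt{\cosh 2t}$.
{\hfill$\Box$}

\subsection{A decomposition in $\PSL(2,\R)$}

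\begin{lemma}[Pentagon identity]\label{pent}
Let $T_1,T_2>0$, $T=T_1+T_2\ge1$, and $|\psi|<\frac13$. Then there are $T'>0$
and $r_1,r_2\in\R$ such that, for both $(j,l)=(1,2)$ and $(j,l)=(2,1)$,
\begin{equation}\label{ident}
   a_{T_j/2}\,d_\psi\,a_{T_l/2}=k_{-r_j}\,a_{T'/2}\,k_{r_l}.
\end{equation}
These numbers are given by
\begin{align}
   \cosh(T'/2)&=\cosh(T/2)-2\sin^2(\psi/2)\cosh(T_1/2)\cosh(T_2/2),
   \label{length}\\
   \sinh r_j&=\frac{\sin\psi\,\cosh(T_l/2)}{\sinh(T'/2)}.\label{offset}
\end{align}
\end{lemma}
\noindent
{\bf Proof\,:} Put $c=\cos(\psi/2)$, $s=\sin(\psi/2)$, $\tau=T/4$, and
$\delta=(T_1-T_2)/4$. Write the unknowns as $T'=4\tau'$, $r_1=v-u$, and
$r_2=v+u$. By (\ref{comm}),
\begin{align*}
   A_{T_1/2}D_\psi A_{T_2/2}&=cA_{2\tau}+sA_{2\delta}HS,\\
   K_{-r_1}A_{T'/2}K_{r_2}&=(\cosh\tau')K_{2u}+(\sinh\tau')HK_{2v}.
\end{align*}
Comparing the coefficients of $E$, $S$, $H$, $HS$, we see that these matrices
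are equal if
\begin{align}
   \cosh\tau'\cosh u&=c\cosh\tau, & \cosh\tau'\sinh u&=s\sinh\delta,\label{dg1}\\
   \sinh\tau'\cosh v&=c\sinh\tau, & \sinh\tau'\sinh v&=s\cosh\delta.\label{dg2}
\end{align}
Now $|s|/c<\frac15<\tanh\frac14\le\tanh\tau$ and $|\delta|<\tau$, so that
$|s|\cosh\delta<c\sinh\tau$. Hence (\ref{dg2}) has a unique solution $\tau'>0$,
$v\in\R$, and
\begin{equation}\label{sh}
   \sinh^2\tau'=c^2\sinh^2\tau-s^2\cosh^2\delta.
\end{equation}
Define $u$ by the second equation in (\ref{dg1}). Then the first one holds too,
because (\ref{sh}) gives
$\cosh^2\tau'\cosh^2u=1+\sinh^2\tau'+s^2\sinh^2\delta=c^2\cosh^2\tau$.
This proves (\ref{ident}) for $(j,l)=(1,2)$. Interchanging $T_1$ and $T_2$ only
changes the signs of $\delta$ and $u$. It thus preserves $T'$ and interchanges
$r_1$ and $r_2$, which proves the other case.

Finally, (\ref{sh}) and the addition theorem, applied to (\ref{dg1}) and
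(\ref{dg2}), show that
\[ \cosh2\tau'=\cosh2\tau-s^2(\cosh2\tau+\cosh2\delta),\qquad
   \sinh2\tau'\,\sinh(v\mp u)=2sc\cosh(\tau\mp\delta). \]
Since $\tau+\delta=T_1/2$ and $\tau-\delta=T_2/2$, these are (\ref{length}) and
(\ref{offset}).
{\hfill$\Box$}

\section{Sieber-Richter pairs}\label{srp}

\subsection{Crossings}

Let $x\in X$ have minimal period $T$. We say that its orbit {\em crosses itself}
in configuration space at the time $T_1\in\,]0,T[$ and at the angle $\theta$, if
$x$ and $y=xa_{T_1}$ have the same base point and enclose the angle $\theta$.
Put $T_2=T-T_1$ and $\phi=\pi-\theta$.

The first loop starts at $x_1=x$, and the reversed second loop starts at
$x_2=x'$. The angle between $y$ and $x_2$ is $\phi$, so $yd_\psi=x_2$ for
$\psi=\phi$ or for $\psi=-\phi$. With this $\psi$ we also get
$x_2a_{T_2}d_\psi=xa_{-T_2}d_\pi d_\psi=yd_\psi d_\pi=x_1$ from (\ref{comm}).
Thus
\begin{equation}\label{cross}
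   x_1a_{T_1}d_\psi=x_2\quad\mbox{and}\quad x_2a_{T_2}d_\psi=x_1.
\end{equation}

\subsection{Existence of a partner orbit and the action difference}

\begin{theorem}[Existence of a partner orbit]\label{main}
Let $x\in X$ have minimal period $T\ge1$. Suppose that its orbit crosses itself
at the time $T_1\in\,]0,T[$ and at the angle $\pi-\phi$, where $0<\phi<\frac13$.
Put $T_2=T-T_1$. Then there are $w\in X$ and $T'\in\,]0,T[$ with
$\varphi_{T'}(w)=w$, such that $w$ lies neither on the orbit of $x$ nor on that
of $x'$, and
\begin{equation}\label{close}
\begin{aligned}
   d_X(\varphi_t(w),\varphi_t(x'))&<8\sin(\phi/2)
   &&\mbox{for all}\quad t\in[0,T_2],\\
   d_X(\varphi_{T_2+t}(w),\varphi_t(x))&<8\sin(\phi/2)
   &&\mbox{for all}\quad t\in[0,T_1].
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{action}
   0<\ln\Big(1-(1+e^{-T_1})(1+e^{-T_2})\sin^2(\phi/2)\Big)-\frac{T'-T}{2}
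   <8\sin^2(\phi/2)\,e^{-T}.
\end{equation}
\end{theorem}
\noindent
{\bf Proof\,:} \underline{Step 1: The partner.} Take $T'$, $r_1$, $r_2$ from
lemma \ref{pent}, with $\psi$ as in (\ref{cross}). Let $m_j=x_ja_{T_j/2}$ be the
midpoints of the loops and put $w_j=m_jk_{-r_j}$. For $\{j,l\}=\{1,2\}$,
equations (\ref{ident}) and (\ref{cross}) give
\[ w_ja_{T'/2}=x_ja_{T_j}d_\psi\,a_{T_l/2}k_{-r_l}=x_la_{T_l/2}k_{-r_l}=w_l. \]
So $w_1$ and $w_2$ lie on one $T'$-periodic orbit. By (\ref{length}) we have
$T'<T$. The orbit therefore differs from those of $x$ and $x'$, whose minimal
period is $T$.
\smallskip

\noindent
\underline{Step 2: The action difference.} Write
\[ \sigma=\sin(\phi/2)<\tfrac16,\qquad q=e^{-T}<\tfrac38,\qquad
   \lambda=e^{(T'-T)/2}<1, \]
and $\kappa=(1+e^{-T_1})(1+e^{-T_2})\sigma^2$. As $(1-e^{-T_1})(1-e^{-T_2})>0$,
we have $\kappa<2(1+q)\sigma^2<\frac{11}{4}\sigma^2$. Multiplied by $2e^{-T/2}$,
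formula (\ref{length}) reads
\begin{equation}\label{lam}
   \lambda+q/\lambda=1+q-\kappa.
\end{equation}
Hence the positive number $\mu=\lambda-q/\lambda=2e^{-T/2}\sinh(T'/2)$ satisfies
\begin{equation}\label{mu}
   \mu^2=(1+q-\kappa)^2-4q>(1-q)^2-2(1+q)\kappa
   >\tfrac{225}{576}-\tfrac{121}{576}>\big(\tfrac{5}{12}\big)^2.
\end{equation}
In terms of $\eta=1/\lambda-1>0$, equation (\ref{lam}) can be written in either
of the forms
\[ \eta(\lambda-q)=\kappa,\qquad \frac{1-\kappa}{\lambda}=1+q\eta(1+\eta). \]
The first one gives $\eta<\kappa/\mu<6.6\,\sigma^2<0.2$. The second one then
gives $0<\ln(1-\kappa)-\ln\lambda<q\eta(1+\eta)<8\sigma^2q$, which is
(\ref{action}).
\smallskip

\noindent
\underline{Step 3: Closeness.} Let $|t|\le T_j/2$. We use lemma \ref{dist},
formula (\ref{offset}) together with $|r_j|\le|\sinh r_j|$, and the inequalities
$\cosh^2(T_l/2)\cosh T_j\le\cosh T_l\cosh T_j\le\cosh T$. This yields
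\begin{equation}\label{mid}
   d_X(w_ja_t,m_ja_t)\le|r_j|\sqrt{\cosh T_j}
   \le\frac{2\sigma\sqrt{\cosh T}}{\sinh(T'/2)}
   =\frac{\sigma\sqrt{8(1+q^2)}}{\mu}<7.3\,\sigma.
\end{equation}
It remains to adjust the time parameter. Let $\eps=(T-T')/4$, so that
$\eps=\frac12\ln(1+\eta)<3.3\,\sigma^2<0.6\,\sigma$, and put
$w=w_2a_{-T_2/2-\eps}$. By step 1,
\[ \varphi_t(w)=w_2a_{t-T_2/2}\,a_{-\eps}\quad\mbox{and}\quad
   \varphi_{T_2+t}(w)=w_1a_{t-T_1/2}\,a_{\eps}, \]
whereas $\varphi_t(x_j)=m_ja_{t-T_j/2}$. By (\ref{mid}) and lemma \ref{dist},
both distances in (\ref{close}) are less than $7.3\,\sigma+\eps<8\sigma$.
{\hfill$\Box$}\bigskip

\begin{remark}\rm
(a) The inequalities (\ref{close}) express closeness in the same sense as the
proof of \cite[Theorem 3.11]{HK}. So theorem \ref{main} contains that result,
with the constants $9$ and $12$ both replaced by $8$. As in that proof, $T'$ is
the time after which the partner has followed both loops once; it is not claimed
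to be the minimal period of $w$. We have not needed $\Gamma\backslash\H^2$ to be
compact, nor the elements of $\Gamma$ to be hyperbolic.
\smallskip

\noindent
(b) The constants improve if $\Gamma$ has no elliptic elements, since then both
loops are long; compare \cite[Corollary 3.9]{HK}. Indeed, (\ref{cross}) gives
$x_ja_{T_j}d_{\psi+\pi}=x_j$. Thus $a_{T_j}d_{\psi+\pi}$ is conjugate to an
element of $\Gamma$, and its absolute trace $2\sigma\cosh(T_j/2)$ is at least
$2$. It follows that $e^{-T_j}<\sigma^2<\frac1{36}$, so $q<\frac1{1296}$ and
$\kappa<1.06\,\sigma^2$. Step 2 now gives $\mu>0.96$ and $\eta<1.11\,\sigma^2$.
Hence the same proof yields the constant $3.1$ in (\ref{close}) and the constant
$1.2$ in (\ref{action}).
{\hfill$\diamondsuit$}
\end{remark}

\end{document}
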